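\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\ep}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hf}{\tfrac12}
\newcommand{\ovl}{\overline}
\newcommand{\dm}{\,d\mathfrak m}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Simultaneous non-vanishing for a positive proportion]{A secondary term and positive proportion non-vanishing for the product of $GL(2)\times GL(3)$ and $GL(3)$ central values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a holomorphic Hecke cusp form $g$ of level one. We evaluate the average of $L(\hf,g\otimes F)L(\hf,F)$ over Hecke--Maass cusp forms $F$ for $SL(3,\mathbb Z)$ in a generic spectral ball of radius $R=T^\theta$ at height $T$. Besides the main term of size $T^3R^2$ there is a second one of size $T^2R^2$, and the error is $O(T^{2+\ve}R)$. We also prove that both central values are non-zero for a positive proportion of the forms in every such ball.
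\end{abstract}
\maketitle

\section{Introduction}

Central values of automorphic $L$-functions are expected to vanish only rarely unless a symmetry forces them to. Proving this for two $L$-functions at once is difficult, even for a part of a family. For $GL(3)\times GL(2)$ and $GL(2)$, with the $GL(2)$ form varying, the first results are those of Li \cite{Li} and Khan \cite{Kh}. When a form $F$ on $GL(3)$ varies, Huang, Liu and Xu \cite{HLX} proved that $L(\hf,F)\ne0$ for a positive harmonic proportion, and Pi \cite{Pi} computed the first moment of $L(\hf,g\otimes F)$.

Maiti and Mallesham \cite{MM} obtained the first moment of the product $L(\hf,g\otimes F)L(\hf,F)$, and deduced that it is non-zero infinitely often. Michel, Ramakrishnan and Yang \cite{MRY} reached the latter conclusion in the level aspect over number fields. Other pairs of $L$-functions are treated in \cite{JN,Pa,Ya}. In this paper we find the true size of the error term in \cite{MM}, and we replace ``infinitely often'' by a positive proportion.

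Let $\mu_F$ be the Langlands parameter of $F$. For $\mu=(\mu_1,\mu_2,\mu_3)$ with sum zero put $3\nu_j=\mu_j-\mu_{j+1}$, with indices modulo $3$, and $\|\mu\|^2=\sum|\mu_j|^2$. Take a purely imaginary $\mu_0$ in generic position:
\[
|\mu_{0,j}|\asymp|\nu_{0,j}|\asymp T\quad(1\le j\le3),\qquad (2\pi T)^3:=|\mu_{0,1}\mu_{0,2}\mu_{0,3}|.
\]
Fix $0<\theta<1$ and let $R=T^\theta$. We use the test function of \cite{BB,HLX},
\[
h(\mu)=P(\mu)^2\Big(\sum_{w}\exp\sum_{j}\frac{(w(\mu)_j-\mu_{0,j})^2}{R^2}\Big)^2,\qquad
P(\mu)=\prod_{0\le n\le A_0}\prod_{j}\frac{\nu_j^2-\frac19(1+2n)^2}{|\nu_{0,j}|^2},
\]
where $w$ runs over the Weyl group and $A_0$ is fixed and large. Put $\mathcal N_F=\|F\|^2\prod_j\cos(\frac{3\pi}2\nu_j)$ and
\[
d\mathfrak m=\frac1{192\pi^5}\prod_{j}\Big(3\nu_j\tan\frac{3\pi\nu_j}2\Big)d\mu_1d\mu_2,\qquad H=\int_{\Re\mu=0}h\dm\asymp T^3R^2 .
\]

\begin{theorem}\label{T1}
Let $g$ be a Hecke cusp form for $SL(2,\mathbb Z)$ of any even weight $k$. Then
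\begin{multline*}
\sum_F\frac{h(\mu_F)}{\mathcal N_F}L(\hf,g\otimes F)L(\hf,F)=\int_{\Re\mu=0}\Big(\zeta(\tfrac32)+\frac{2\sqrt2\,\pi\,\zeta(\frac12)}{\|\mu\|}\Big)h(\mu)\dm\\
+O\Big(T^\ve\big(T^2R^{1/2}+T^{11/6}R+T^{3/2}R^{3/2}\big)\Big).
\end{multline*}
If the continuous spectrum is included on the left, the error is $O(TR^2)$.
\end{theorem}

\begin{remark}
The theorem of \cite{MM} assumes $4\mid k$ and has error $O(T^{17/6+\ve}R^2)$. Its main term is the one with $\zeta(\frac32)$ together with three oscillatory integrals, which are negligible by the argument of \S\ref{diag}. Our error is $O(T^{2+\ve}R)$, so the error in \cite{MM} has exact order $T^2R^2$. Secondary terms in other families appear in \cite{DGH,Qi}.
\end{remark}

\begin{theorem}\label{T2}
Let $g$, $\theta$ and $\mu_0$ be as above. For large $T$ and any $T^\theta\le R\le T$,
\[
\#\big\{F:\ \min_w\|w(\mu_F)-\mu_0\|\le R,\ \ L(\hf,g\otimes F)L(\hf,F)\ne0\big\}\gg T^3R^2 .
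\]
\end{theorem}

The forms are counted without weights. The ball contains $O(T^3R^2)$ forms, and $O(T^5)$ forms have $\|\mu_F\|\le T$ (see \cite{LM}). This gives the following.

\begin{corollary}
When the Hecke--Maass cusp forms for $SL(3,\mathbb Z)$ are ordered by Laplace eigenvalue, those with $L(\hf,g\otimes F)L(\hf,F)\neq0$ have positive lower density.
\end{corollary}

\begin{remark}
This includes $k\equiv2\pmod4$: the vanishing asserted in \cite[Remark 2]{MM} is forced only when $F$ is self-dual. The density is expected to be $1$. Our method gives only a small constant, which we do not compute.
\end{remark}

Theorem \ref{T2} combines mollified moments by H\"older's inequality, as is done for Dirichlet $L$-functions in \cite{Za}. The main input is a twisted second moment of $L(\hf,g\otimes F)$ with a power saving. The closest earlier results are due to Blomer and Buttcane: an upper bound for this moment over large regions \cite{BB2}, and the amplified fourth moment of $L(\hf,F)$ \cite{BB}, where congruences like those in our dual sums first appear. That fourth moment has an off-diagonal main term. We avoid it by taking the fourth moment of a slightly shortened sum, and we use an amplifier to make the omitted terms unimportant.

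We write $X\lesssim Y$ for $X\ll T^\ve Y$, and $X\approx Y$ for $X\lesssim Y\lesssim X$. \emph{Negligible} means $O(T^{-B})$ with $B$ as large as we please. The \emph{bulk} is the set of $\mu=i\tau$ within $R\log T$ of the Weyl orbit of $\mu_0$. Outside it $h$ is negligible and decays rapidly.

\section{Preliminaries}

\subsection{Automorphic forms and their $L$-functions}
Let $F$ be a Hecke--Maass cusp form or a unitary Eisenstein series. Its coefficients satisfy $\ovl{A(m,n)}=A(n,m)$ and \cite[Theorem 6.4.11]{Go}
\begin{equation}\label{hecke}
A(1,l)A(\ell_1,\ell_2)=\sum_{d_0d_1d_2=l,\ d_1\mid\ell_1,\ d_2\mid \ell_2}A\Big(\frac{\ell_1d_2}{d_1},\frac{\ell_2d_0}{d_2}\Big).
\end{equation}
We abbreviate
\[
L_1(s)=L(s,F)=\sum_l\frac{A(1,l)}{l^s},\qquad L_2(s)=L(s,g\otimes F)=\sum_{m,n}\frac{\lambda_g(n)A(m,n)}{(m^2n)^s},
\]
and $\tilde L_i(s)=\ovl{L_i(\bar s)}$. For $d\in\{0,1\}$ put
\[
\gamma_d(s)=2(2\pi)^{-s}\Gamma(s)\cos\frac{\pi(s-d)}2,\qquad
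\gamma_g(s)=i^k(2\pi)^{1-2s}\frac{\Gamma(s+\frac{k-1}2)}{\Gamma(1-s+\frac{k-1}2)} .
\]
The functional equations are
\begin{equation}\label{FE}
\tilde L_1(1-s)=L_1(s)\prod_j\gamma_0(s+\mu_j),\qquad \tilde L_2(1-s)=L_2(s)\prod_j\gamma_g(s+\mu_j).
\end{equation}
Here the sign of $\mu$ is normalised to agree with the Eisenstein series in the Kuznetsov formula. Our theorems are unchanged by $\mu\mapsto-\mu$.

Let $\vartheta(t)=t\log(|t|/2\pi e)$. For $\gamma=\gamma_d$, $r=1$ or $\gamma=\gamma_g$, $r=2$, Stirling's formula gives
\begin{equation}\label{stir}
\gamma(s+it)=c_\pm\,(|t|/2\pi)^{r(s-1/2)}e^{ir\vartheta(t)}\big(1+O((1+|s|)^2/|t|)\big)\qquad(t\to\pm\infty)
\end{equation}
for bounded $\Re s$ and $|s|\le|t|^{1/3}$. The $c_\pm$ are unimodular constants, and the formula may be differentiated.

\subsection{The Eisenstein series}\label{eis}
For the minimal Eisenstein series, $L_1L_2(s)=\prod_j\zeta(s+\mu_j)L(s+\mu_j,g)$. The maximal Eisenstein series attached to a Maass cusp form $f$ for $SL(2,\mathbb Z)$ has $\mu=(u+it_f,u-it_f,-2u)$ and
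\[
L_1L_2(s)=\zeta(s-2u)L(s-2u,g)L(s+u,f)L(s+u,g\otimes f).
\]
The spectral measures are constant multiples of $d\mu_1d\mu_2$ and $\sum_fdu$ respectively, divided by normalising factors which are $\gtrsim1$ in the bulk \cite[\S2]{HLX}.

Let $\E$ be the integral over the whole spectrum against $h(\mu_F)/(H\mathcal N_F)$. Let $\PP$ be the corresponding positive measure and $\|\cdot\|_q$ its $L^q$ norm. By Weyl's law for $SL(2,\mathbb Z)$,
\begin{equation}\label{PE}
\PP(\text{Eisenstein series})\lesssim T^{-2}.
\end{equation}
Let $\E_0$ be the expectation when the Satake parameters are replaced by independent Haar-random matrices $U_p\in SU(3)$. The $A(m,n)$ are orthonormal for $\E_0$, being products of irreducible characters.

\subsection{The Kloosterman sums}
Besides the classical sum $S(a,b;D)$ we need
\begin{align*}
\tilde S(n_1,n_2,m_1;D,DE)&=\sum_{\substack{C_1\,(D),\ C_2\,(DE)\\(C_1,D)=(C_2,E)=1}}e\Big(\frac{n_2\bar C_1C_2+n_1C_1}{D}+\frac{m_1\bar C_2}{E}\Big),\\
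S(n_1,m_2,m_1,n_2;D_1,D_2)&=\sum e\Big(\frac{n_1B_1+m_1B_1^*}{D_1}+\frac{m_2B_2+n_2B_2^*}{D_2}\Big).
\end{align*}
The last sum is over $B_i,C_i$ modulo $D_i$ with $(B_i,C_i,D_i)=1$ and $D_1D_2\mid D_1C_2+B_1B_2+D_2C_1$. In it $B_1^*=Y_1D_2-Z_1B_2$ and $B_2^*=Y_2D_1-Z_2B_1$, where $Y_iB_i+Z_iC_i\equiv1\pmod{D_i}$. These conditions imply
\begin{equation}\label{BB*}
B_1B_1^*\equiv D_2\pmod{D_1},\qquad B_2B_2^*\equiv D_1\pmod{D_2}.
\end{equation}
There are $O((D_1D_2)^{1+\ve})$ terms. Indeed $f=(D_1,D_2)$ must divide $B_1B_2$, and then at most $f$ pairs $(C_1,C_2)$ occur.

For units $x_1,x_2$ modulo $D_1D_2$, the substitution $B_i\mapsto x_iB_i$, $C_i\mapsto x_1x_2C_i$ sends $B_i^*$ to $\bar x_iB_i^*$. Averaging over it gives
\begin{equation}\label{avg}
S(n_1,m_2,m_1,n_2;D_1,D_2)=\sum\frac{S(n_1B_1,m_1B_1^*;D_1)}{\varphi(D_1)}\,\frac{S(n_2B_2^*,m_2B_2;D_2)}{\varphi(D_2)} .
\end{equation}

Below, $\lambda$ is either $\lambda_g$ or, in the \emph{divisor case}, $\lambda(n)=\sum_{ab=n}(a/b)^{iv}$ with real $v\lesssim1$. In both cases $\lambda(n)\ll n^\ve$. The letter $W$ denotes a smooth function supported in a fixed compact subset of $(0,\infty)$, with $W^{(j)}\ll_jT^{j\ve}$. A function on an interval is \emph{tame} if its supremum and total variation are $\lesssim1$.

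\begin{lemma}\label{vor}
Let $\alpha,\beta\in\mathbb Z$ and $1\ll D,N,S\le T^{O(1)}$. Put $d=(\alpha,D)$ and $Z=T^\ve D^2S^2/N$. For $1+|t|\asymp S$ we have, up to a negligible error,
\[
\sum_n\frac{\lambda(n)}{n^{1/2+it}}W\Big(\frac nN\Big)\frac{S(\alpha n,\beta;D)}{\varphi(D)}=\frac{\sqrt N}{D^2S}\sum_{|z|\le Z/d^2}d\,\mathfrak c(z)\,a_z(t)e^{-2i\vartheta(t)+i\xi_zt},
\]
where $a_z$ is tame, $\xi_z$ is real, and
\begin{equation}\label{cz}
0\le\mathfrak c(z)\le(\alpha\beta-zd^2,D),\qquad d\sum_{|z|\le Z/d^2}\mathfrak c(z)\lesssim Z+dD .
\end{equation}
The term $z=0$ occurs only in the divisor case with $S\lesssim1$. When it is absent, the sum is $\lesssim1+S/\sqrt N$.
\end{lemma}

\begin{proof}
Opening the Kloosterman sum gives additive twists with denominator $q=D/d$. For $(a,q)=1$, the Hecke--Estermann functional equation continues $\sum\lambda(n)e(an/q)n^{-s}$ to $\Re s<0$ as
\begin{equation}\label{est}
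q^{1-2s}\sum_{z\ne0}\chi^{\sgn z}(s)\lambda(|z|)e(-\bar az/q)|z|^{s-1}.
\end{equation}
For $\lambda_g$ we have $\chi^+(s)=\gamma_g(1-s)$ and $\chi^-=0$. In the divisor case the $\chi^\pm$ are linear combinations of $\gamma_j(1-s+iv)\gamma_j(1-s-iv)$, $j=0,1$. By Mellin inversion the term $z$ receives the weight
\[
\frac{N^{1/2-it}}{q}\int\widetilde W(s-\hf-it)\chi^{\sgn z}(s)\Big(\frac{|z|N}{q^2}\Big)^{s-1}\frac{ds}{2\pi i}.
\]
Moving to the left shows that this is negligible for $|z|>Z/d^2$. On $\Re s=1-1/\log T$ it has the stated shape by \eqref{stir}. In the divisor case the poles add
\begin{equation}\label{polar}
\frac{N^{1/2-it}}q\sum_\pm\zeta(1\pm2iv)(N/q^2)^{\pm iv}\,\widetilde W(\hf\pm iv-it),
\end{equation}
which is regular at $v=0$. We count this as the term $z=0$.

The remaining sum over units modulo $D$ is a Ramanujan sum. It is bounded by $\mathfrak c(z)=(\beta-zd\alpha',D)$, where $\alpha'$ is the inverse of $\alpha/d$ modulo $q$. Multiplying $\beta-zd\alpha'$ by $\alpha$ gives the first bound in \eqref{cz}. For $D'\mid D$, the condition $D'\mid\beta-zd\alpha'$ confines $z$ to one class to a modulus at least $D'/d$, which gives the second. Finally, a term $z\ne0$ can occur only if $d\le\sqrt Z$.
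\end{proof}

\subsection{The Kuznetsov formula}
Put $\omega=\gamma_0\gamma_g$. Our test functions are $h\varpi$, where
\[
\varpi=1\qquad\text{or}\qquad\varpi=\varpi_u(\mu):=\prod_j\omega(\hf+u+\mu_j),\quad\Re u\ge2 .
\]
Buttcane's formula (\cite{Bu}, \cite[\S3]{BB}) states that
\begin{equation}\label{kuz}
H\,\E\big[\varpi\,\ovl{A(m_1,m_2)}A(n_1,n_2)\big]=\delta_{m_1,n_1}\delta_{m_2,n_2}\int h\varpi\dm+\Sigma_4+\Sigma_5+\Sigma_6,
\end{equation}
where
\begin{align*}
\Sigma_4&=\sum_{\ep=\pm1}\sum_{m_2E=n_1D}\frac{\tilde S(-\ep n_2,m_2,m_1;D,DE)}{D^2E}\,\Phi_4\Big(\frac{\ep m_1m_2n_2}{D^2E}\Big),\\
\Sigma_5&=\sum_{\ep=\pm1}\sum_{m_1E=n_2D}\frac{\tilde S(\ep n_1,m_1,m_2;D,DE)}{D^2E}\,\Phi_5\Big(\frac{\ep m_1m_2n_1}{D^2E}\Big),\\
\Sigma_6&=\sum_{\ep_1,\ep_2=\pm1}\sum_{D_1,D_2}\frac{S(\ep_2n_2,\ep_1n_1,m_1,m_2;D_1,D_2)}{D_1D_2}\,\Phi_6\Big(\frac{-\ep_2m_1n_2D_2}{D_1^2},\frac{-\ep_1m_2n_1D_1}{D_2^2}\Big).
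\end{align*}
Here $\Phi_i(y)=\int h\varpi K_i(y;\mu)\dm$, with $K_5(y;\mu)=K_4(-y;-\mu)$ and
\begin{equation}\label{K4}
K_4=\int|y|^{-s}G^{\sgn y}(s,\mu)\frac{ds}{2\pi i},\qquad G^\ep=\kappa_4\Big(\prod_j\gamma_0(s-\mu_j)\pm i\ep\prod_j\gamma_1(s-\mu_j)\Big).
\end{equation}
We shall use neither the value of the absolute constant $\kappa_4$ nor the fixed sign $\pm$; see Remark \ref{const}.

After averaging over the Weyl group, as in \cite{BB2}, $K_6$ is in each quadrant a linear combination, with constant coefficients, of
\begin{equation}\label{K6}
\iint|y_1|^{-s_1}|y_2|^{-s_2}\gamma_{d_3}(1-s_1-s_2)\prod_j\gamma_{d_1}(s_1-\mu_j)\gamma_{d_2}(s_2+\mu_j)\,ds_1ds_2,
\end{equation}
where $d_3\equiv d_1+d_2\pmod2$. Indeed $\gamma_d(s)\gamma_d(1-s)=1$, and the Weyl average of the function $S^{\ep_1\ep_2}$ of \cite[\S3.3]{BB} is
\[
\frac1{24\pi^2}\sum_{d_1,d_2}\ep_1^{d_1}\ep_2^{d_2}(-1)^{d_1d_2}\frac{\prod_j\cos\frac\pi2(s_1-\mu_j-d_1)\cos\frac\pi2(s_2+\mu_j-d_2)}{\cos\frac\pi2(s_1+s_2-d_3)} .
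\]
All contours are Barnes contours.

By \cite[Lemma 1]{BB}, whose proof uses only the holomorphy, decay and zeros of the test function, $\Phi_4,\Phi_5\ll|y|^{1/10}T^{O(1)}$ and $\Phi_6\ll|y_1y_2|^{3/5}T^{O(1)}$. For $\varpi_u$ there is a further factor $(T+|u|)^{9\Re u+O(1)}$. As in \cite[\S3.6]{BB}, we may therefore restrict all moduli to be at most $T^{O(1)}$.

\subsection{Localising the integral transforms}\label{loc}
Let $\Delta$ be a fixed positive power of $T$ with $\Delta\le T^{\theta/100}$. Suppose that $|y|^{\pm1},|y_i|^{\pm1}\le T^{O(1)}$. If $\varpi=\varpi_u$, suppose that $\Re u=2$ and $|\Im u|\le\log T$.

With negligible error we insert factors $\exp(s_i^2/T^C)$, with $C$ large, straighten the contours to $s_i=\sigma+it_i$ with $\sigma=\hf-1/\log T$, and restrict $\mu=i\tau$ to the bulk. Let $x$ be the vector $(t,\tau_1,\tau_2)$ or $(t_1,t_2,\tau_1,\tau_2)$. Write $1$ as a constant multiple of $\int\exp(-\sum_j(x_j-x^0_j)^2/\Delta^2)\,dx^0$. This expresses each transform as an integral of \emph{pieces}. Each piece has a meromorphic integrand concentrated within $\Delta\log T$ of its centre $x^0$.

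The imaginary part of the argument of each gamma factor is a linear form $\ell(x)$. Call it \emph{small} if $|\ell(x^0)|\le\Delta^2$, and put $\langle\ell\rangle=\Delta^2+|\ell(x^0)|$. We have two ways of showing that a piece is negligible.

\smallskip
\emph{Shifting.} Consider a real shift of $(s,\mu)$ which moves $s_i$ by $\alpha_i$ and the argument belonging to $\ell$ by $\alpha_\ell$, with $\alpha_\ell\ge0$ for all small $\ell$. Performing it $B$ times crosses no pole. Hence the piece is $O_B(T^{O(1)}\Theta^B)$ up to a negligible error, where $\Theta=\prod|y_i|^{-\alpha_i}\prod\langle\ell\rangle^{\alpha_\ell}$. So the piece is negligible unless $\Theta\gtrsim1$.

\smallskip
\emph{Integrating by parts.} Suppose that no form involving $\tau$ is small. By \eqref{stir} and \cite[Lemma 8.1]{BKY}, the piece is negligible unless the $\tau$-derivatives of the phase at $x^0$ are $O(\Delta^{-1/2})$.

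\smallskip
In the next two lemmas, conditions on a piece refer to its centre. Put
\[
Q=\hf\|\mu\|^2,\qquad t_*(\mu)=-\tau_1\tau_2\tau_3/Q .
\]
The $\tau_j$ are the roots of $x^3-Qx-\tau_1\tau_2\tau_3$, so
\begin{equation}\label{tstar}
t_*-\tau_j=-\tau_j^3/Q,\qquad \prod_j(t_*-\tau_j)=t_*^3 .
\end{equation}
In particular $|t_*|\asymp|t_*-\tau_j|\asymp T$ in the bulk.

\begin{lemma}\label{L4}
{\rm(a)} A piece of $\Phi_4$ or $\Phi_5$ is negligible unless $|y|\approx(T+|t|)^3$. If $\varpi=1$, we must also have $|t|\gg T\Delta^{1/2}$.

{\rm(b)} Let $\Psi_u^\ep(s)=\int_{\rm bulk}h\varpi_uG^\ep(s,\mu)\dm$, and let $c>0$ be small and fixed. Then $\Psi_u^\ep(\sigma+it)$ is negligible for $|t-t_*(\mu_0)|\ge cT$. If also $|t-t_*(\mu_0)|\le2cT$, this holds for every bounded real part.
\end{lemma}

\begin{proof}
Choose $j$ with $|t-\tau_j|$ minimal. Shift $\mu_j$ by $-1$ and another coordinate by $1$. This gives $\langle t-\tau_j\rangle\gtrsim T+|t|$, so no form is small. Shifting $s$ by $\pm1$ then gives $|y|\approx(T+|t|)^3$.

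If $\varpi=1$, integration by parts shows that the three numbers $|t-\tau_j|$ agree up to factors $1+O(\Delta^{-1/2})$. Two of the $t-\tau_j$ have the same sign, whence $|t|\gg T\Delta^{1/2}$. The same arguments apply to $\Phi_5$.

For (b) keep $t$ fixed and localise only in $\tau$. Now the numbers $|t-\tau_j|/|\tau_j|^3$ must agree up to factors $1+o(1)$. After renumbering, $(t-\tau_1)\tau_2^3=(1+o(1))(t-\tau_2)\tau_1^3$. Since $Q=\tau_1^2+\tau_1\tau_2+\tau_2^2$, this gives $t=t_*(\mu)+o(T)=t_*(\mu_0)+o(T)$.
\end{proof}

For $\Phi_6$ put
\[
T_i=T+|t_i|,\quad U=\Delta^2+|t_1+t_2|,\quad P_1=\prod_j|t_1-\tau_j|,\quad P_2=\prod_j|t_2+\tau_j|.
\]

\begin{lemma}\label{L6}
A piece of $\Phi_6$ is negligible unless one of the following holds.
\begin{enumerate}
\item[(I)] No $t_1-\tau_j$ or $t_2+\tau_j$ is small, $|y_i|\gtrsim P_i/U$ for $i=1,2$, and $|t_1-\tau_j|/|t_2+\tau_j|\approx T_1/T_2$ for all $j$. If $\varpi=1$, the last relation holds with $\asymp$, and $U\ll T_1T_2/(T\Delta^{1/2})$.
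\item[(II)] For some $j$ we have $|t_1-\tau_j|,|t_2+\tau_j|\lesssim\Delta^2$, and $|y_1|,|y_2|\gtrsim T^2\Delta^{-2}$.
\end{enumerate}
In particular $\Phi_6(y)$ is negligible unless $|y_1^2y_2|\gtrsim T^6$ and $|y_1y_2^2|\gtrsim T^6$.
\end{lemma}

For $\varpi=1$ the last assertion is \cite[Lemma 9]{BB}.

\begin{proof}
Suppose first that none of the six forms is small. Shifting $s_i$ by $-1$, and shifting $\mu$ in all directions, gives the first part of (I). If $\varpi=1$, the ratios $\rho_j=(t_1-\tau_j)/(t_2+\tau_j)$ have the same modulus up to $1+O(\Delta^{-1/2})$. Two of them have the same sign, and
\[
\Big|\frac{\rho_j}{\rho_{j'}}-1\Big|=\Big|\frac{(t_1+t_2)(\tau_j-\tau_{j'})}{(t_2+\tau_j)(t_1-\tau_{j'})}\Big|
\]
gives the bound for $U$.

Now suppose that $t_1-\tau_1$, say, is small. If $t_2+\tau_1$ is not small, shift $(\mu_1,\mu_2)$ by $(-1,1)$. This gives $|t_2+\tau_1|\lesssim\Delta^2(T+|t_2+\tau_1|)/T$. So $|t_2+\tau_1|\lesssim\Delta^2$ in any case. Shifting $(s_1,s_2,\mu_1,\mu_2)$ by $\pm(1,-1,1,-1)$ gives $|y_1|\approx|y_2|$.

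Next move $s_2$ to the left by a large integer $B$. The new integral gains $(|y_2|U/T^2)^B$. We cross poles at $s_2=-\mu_1-n$ with $n\equiv d_2\pmod2$. In each residue the quotient $\gamma_{d_1}(s_1-\mu_1)/\gamma_{d_3}(s_1-\mu_1-n)$ is a polynomial. So there we can move $s_1$ to the left and gain $(|y_1|/T^2)^B$. This proves (II).

In case (I) let $v=\min_j|t_1-\tau_j|/T_1$. Then $P_i\gtrsim vT_i^3$ and $U\lesssim v(T_1+T_2)$, so $|y_i|\gtrsim T_i^3/(T_1+T_2)$. This implies the last assertion in case (I). In case (II) it follows because $\Delta$ may be an arbitrarily small power of $T$.
\end{proof}

The argument of $\Phi_4$ in \eqref{kuz} equals $\ep m_1n_1n_2/(DE^2)$. Hence the two lemmas show that, up to a negligible error,
\begin{equation}\label{orth}
\E\big[\ovl{A(m_1,m_2)}A(n_1,n_2)\big]=\delta_{m_1,n_1}\delta_{m_2,n_2}\qquad(m_1,n_1\le T^{1/10},\ \ m_2,n_2\le T^{7/4}).
\end{equation}
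From now on $\Delta=T^{\theta/100}$.

\section{Proof of Theorem \ref{T1}}

Let $L=L_1L_2$ and $X\asymp T^3\Delta^{1/2}$. By \eqref{FE} we have $L(\hf)=\mathcal A+\ovl{\mathcal B}$, where
\[
\mathcal A=\int_{(2)}L(\hf+u)X^{u}\frac{e^{u^2}du}{2\pi iu},\qquad
\mathcal B=\int_{(2)}L(\hf+u)\varpi_u(\mu)X^{-u}\frac{e^{u^2}du}{2\pi iu}.
\]
For Eisenstein series there are also residues. In the bulk they lie at $|\Im u|\asymp T$ and are negligible. We may truncate both integrals at $|\Im u|=\log T$.

\begin{proposition}\label{P1}
We have
\begin{equation}\label{full}
\E[L(\hf)]=\zeta(\tfrac32)+\frac{2\pi\zeta(\frac12)}H\int hQ^{-1/2}\dm+O(T^{-2}).
\end{equation}
Moreover, there is an absolute constant $C$ such that for $\ell_1\ell_2\le\Delta^{1/C}$,
\begin{equation}\label{tw}
\E[L(\hf)A(\ell_1,\ell_2)]=\E_0[\mathcal A\,A(\ell_1,\ell_2)]+O(\Delta^{-1/20}).
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{P1}}
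Write $s=\hf+u$. By \eqref{hecke},
\[
L(s)A(\ell_1,\ell_2)=\sum_{d_1\mid\ell_1,\ d_2\mid\ell_2}(d_1d_2)^{-s}\sum_{m,n,l}\frac{\lambda_g(n)}{(m^2nl)^s}\,\ovl{A(al,b)}A(m,n),
\]
where $a=\ell_2/d_2$ and $b=\ell_1d_2/d_1$. For $\mathcal B$ we interchange $\ell_1$ and $\ell_2$, and conjugate at the end. Now apply \eqref{kuz}. Moving $u$ to the right shows that, in each geometric term, only $m^2nl\lesssim X$ matters for $\mathcal A$. For $\mathcal B$ only $m^2nl\lesssim T^9/X\asymp T^6\Delta^{-1/2}$ matters.

\subsubsection{\bf The diagonal term}\label{diag}
For $\mathcal A$ this is the main term of \eqref{tw}. When $\ell_1=\ell_2=1$ it comes from $m=l$, $n=1$, and equals
\begin{equation}\label{dg}
\int_{(2)}\zeta(\tfrac32+3u)X^u\frac{e^{u^2}du}{2\pi iu}=\zeta(\tfrac32)-2e^{1/36}X^{-1/6}+O(T^{-B}).
\end{equation}
For $\mathcal B$ we meet $\int h\varpi_u\dm$, whose phase $3\sum\vartheta(\tau_j)$ has directional derivatives $3\log|\tau_j/\tau_{j'}|$. The largest $|\tau_j|$ is at least twice the smallest, so this integral is negligible.

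\subsubsection{\bf Contribution of $\Sigma_5$ and $\Sigma_6$}
In $\Sigma_5$ we have $alE=nD$, so that $y^2\le ab^2m^2nl$. In $\Sigma_6$ we have $|y_1y_2^2|\le ab^2m^2nl$. Both terms are negligible by Lemmas \ref{L4} and \ref{L6}.

\subsubsection{\bf Contribution of $\Sigma_4$}
For $\mathcal A$ we have $|y|\lesssim abX$, whereas Lemma \ref{L4}(a) requires $|y|\gtrsim T^3\Delta^{3/2}$. So only $\mathcal B$ contributes. For each $d_1,d_2$ it gives
\begin{equation}\label{uint}
\frac1H\int_{(2)}(d_1d_2)^{-s}\mathcal Z(u)X^{-u}\frac{e^{u^2}du}{2\pi iu},
\end{equation}
where
\[
\mathcal Z(u)=\sum_\ep\sum_{\substack{m,D,E\\ bE=mD}}\frac{m^{-2s}}{D^2E}\int\Psi^\ep_u(w)\Big(\frac{D^2E}{ab}\Big)^{w}\sum_{n,l}\frac{\lambda_g(n)\tilde S(-\ep n,b,al;D,DE)}{(nl)^{s+w}}\,\frac{dw}{2\pi i}.
\]
By Lemma \ref{L4}(b), $w$ runs over the segment $|\Im w-t_*(\mu_0)|\le2cT$, which may be moved horizontally. We first put it on $\Re w=-1$, where all sums converge absolutely. On the segment $\prod_j\tan\frac\pi2(w-\mu_j)$ is exponentially close to $-i\sgn t_*$. So only one value of $\ep$ contributes.

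Open $\tilde S$ and move to $\Re w=-\frac72$. Apply \eqref{est} to the $n$-sum. To the $l$-sum apply Hurwitz's formula, which for $\Re v=-1$ and $\pm\Im v\asymp T$ reads
\[
\sum_le(\alpha l/E)l^{-v}=\gamma_0(1-v)E^{1-v}\Big(\sum_{z'\ge1,\ z'\equiv\pm\alpha\,(E)}z'^{\,v-1}+O(e^{-|\Im v|})\Big).
\]
Up to a negligible error we obtain
\[
\mathcal Z(u)=\sum_{z,z'\ge1}\lambda_g(z)(zz')^{s-1}\,\mathfrak S_u(z,z')\,\mathcal J_u\Big(\frac{zz'}{ab}\Big),
\]
where
\begin{align*}
\mathfrak S_u(z,z')&=\sum_{bE=mD}\frac1{m^{2s}E^sD^{1+2s}}\sum_{\substack{C_2\,(DE),\ (C_2,E)=1\\ z'C_2\equiv\pm a\,(E)}}S(bC_2+\ep z,0;D),\\
\mathcal J_u(r)&=\int_{(-7/2)}\Psi_u^\ep(w)\,\omega(1-s-w)\,r^w\,\chi(\Im w)\frac{dw}{2\pi i}.
\end{align*}
Here $\chi$ is a smooth cutoff to the segment, equal to $1$ on its middle half.

The $C_2$-sum has at most $aD$ terms. So $\mathfrak S_u$ is holomorphic and $O((ab)^{O(1)})$ for $\frac16+\ve\le\Re u\le2$. The function $\mathcal J_u$ is holomorphic for bounded $\Re u$ and $|\Im u|\le\log T$, and \eqref{stir} gives
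\begin{equation}\label{Jtriv}
\mathcal J_u(r)\ll HT^{6\Re u-1/2}r^{-7/2}.
\end{equation}
On $\Re u=\frac16+\ve$ we find that \eqref{uint} is $\lesssim(ab)^{O(1)}(T^3/X)^{1/6}$. This proves \eqref{tw}.

\subsubsection{\bf The secondary term}
Now let $\ell_1=\ell_2=1$, so that $a=b=1$. For fixed $\mu$, the phase of $\mathcal J_u(r)$ in $t=\Im w$ is
\[
\sum_j\vartheta(t-\tau_j)-3\vartheta(t)+3\sum_j\vartheta(\tau_j)+t\log r .
\]
Its derivative is $\log\big(rt^{-3}\prod_j(t-\tau_j)\big)$. For $r\ge2$ and small $c$ this is at least $\log\frac32$, by \eqref{tstar}. So the terms with $zz'\ge2$ are negligible.

For $r=1$ the only stationary point is $t_*(\mu)$. By \eqref{tstar} the phase vanishes there, and its second derivative is $-Q/t_*^3$. The amplitude at $t_*$ is a constant times
\[
\Big(\frac{|\tau_1\tau_2\tau_3|}{(2\pi)^3}\Big)^{3u}\Big(\frac{|t_*|}{2\pi}\Big)^{-3/2-3u}=\Big(\frac{Q}{4\pi^2}\Big)^{3u}\Big(\frac{|t_*|}{2\pi}\Big)^{-3/2}.
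\]
Stationary phase therefore gives, for bounded $u$,
\begin{equation}\label{Jas}
\mathcal J_u(1)=\kappa\int h\,(Q/4\pi^2)^{3u-1/2}\big(1+O(T^{-1})\big)\dm,
\end{equation}
with a constant $\kappa$ independent of $u$. Also
\[
\mathfrak S_u(1,1)=\zeta(3s)\sum_D\frac{S(\ep\pm1,0;D)}{D^{3s}} .
\]
This equals $\zeta(\hf+3u)$ if $\ep\pm1=0$, and $1+2^{1-3s}$ otherwise. Put $\iota=1$ in the first case and $\iota=0$ in the second.

Move $u$ far to the left in \eqref{uint}. The new integral is negligible by \eqref{Jtriv}. We collect the residues at $u=0$ and $u=\frac16$, conjugate, and add \eqref{dg}:
\[
\E[L(\hf)]=\zeta(\tfrac32)+\mathfrak S_0(1,1)\frac{\ovl{\mathcal J_0(1)}}H+2e^{1/36}X^{-1/6}\Big(\iota\frac{\ovl{\mathcal J_{1/6}(1)}}H-1\Big)+O(T^{-B}).
\]
Apart from the error, the only quantity here that depends on $X$ is $X^{-1/6}$. Comparing $X$ with $2X$ shows that the bracket is negligible. By \eqref{Jas} this forces $\iota=1$ and $\kappa=1+O(T^{-1})$. Now \eqref{Jas} at $u=0$ gives \eqref{full}. \qed

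\begin{remark}\label{const}
Following the constants through, $\iota=\kappa=1$ corresponds to $\kappa_4=\hf$ and the lower sign in \eqref{K4}. This matches the normalisation of Buttcane's later kernel in \cite[\S2]{Bu2}, and the change of sign is discussed in \cite[\S4]{Bu2}. It differs from the normalisation printed in \cite{BB,MM}. For this reason the proof has been arranged to rely on neither.
\end{remark}

\subsection{Contribution of the Eisenstein series}
Let $\mathcal I$ be an interval of length $\lesssim R$ at height $\asymp T$. The mean squares over $\mathcal I$ of $\zeta(\hf+it)$ and $L(\hf+it,g)$ are $\lesssim R+T^{1/3}$ and $\lesssim R+T^{2/3}$ respectively (\cite[Ch.~15]{Iv}, \cite{Gd}). Hence
\[
\int_{\mathcal I}|\zeta(\hf+it)L(\hf+it,g)|\,dt\lesssim J:=R+T^{1/3}R^{1/2}+T^{1/2}.
\]
The spectral large sieve \cite{Ju} states that
\[
\sum_{t_f\in\mathcal I}\Big|\sum_{n\le N}a_n\lambda_f(n)\Big|^2\ll(TN)^\ve(TR+N)\sum|a_n|^2 .
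\]
For imaginary $u\ll T$, the approximate functional equations of $L(\hf+u,f)$ and $L(\hf+u,g\otimes f)$ have lengths $\lesssim T$ and $\lesssim T^2$. Their second moments over $t_f\in\mathcal I$ are therefore $\lesssim TR$ and $\lesssim T^2$.

By \S\ref{eis} and Cauchy's inequality, the maximal Eisenstein series contribute $\lesssim T^{3/2}R^{1/2}J$ to $H\,\E[L(\hf)]$. The minimal ones contribute $\lesssim T^{1/2}J^2\ll T^{3/2}J$, by the Weyl-type bounds at $\mu_3$. Subtracting these from $H$ times \eqref{full} proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}

A \emph{basic sum} of \emph{size} $c^2aN$ is an expression
\[
\mathcal P=\sum_n\frac{\lambda(n)}{\sqrt n}W\Big(\frac nN\Big)A(c,an),\qquad a,c\in\mathbb N,\quad N\gg1 .
\]

\begin{proposition}\label{P2}
Let $1\le\Lambda\le T$, and let $\mathcal P_1,\mathcal P_2$ be basic sums with $a_1,a_2\le\Lambda$. Assume either that both have coefficients $\lambda_g$ and size at most $\Lambda T^3$, or that both are in the divisor case and have size at most $T^{3-\eta}$ for a fixed $\eta>0$. Then, with an absolute constant $C$,
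\[
\E[\mathcal P_1\ovl{\mathcal P_2}]=\E_0[\mathcal P_1\ovl{\mathcal P_2}]+O(\Lambda^C\Delta^{-1/5}).
\]
\end{proposition}

\subsection{Proof of Proposition \ref{P2}}
In the estimates of this proof $\lesssim$ also absorbs bounded powers of $\Lambda$. Thus $c_i^2N_i\lesssim T^3$. Apply \eqref{kuz} with $\varpi=1$, $(n_1,n_2)=(c_1,a_1n)$ and $(m_1,m_2)=(c_2,a_2n')$. The diagonal gives $\E_0[\mathcal P_1\ovl{\mathcal P_2}]$.

\subsubsection{\bf Contribution of $\Sigma_4$ and $\Sigma_5$}
In $\Sigma_4$ we have $a_2n'E=c_1D$. So there are $\lesssim\mathcal D$ triples $(n',D,E)$ with $D\asymp\mathcal D$. By Lemma \ref{L4} we may suppose that $|t|\asymp S$, where
\[
S\gg T\Delta^{1/2},\qquad S^3\approx|y|\approx\frac{c_2N_1N_2^2}{c_1\mathcal D^3}.
\]
In particular $\mathcal DN_2^{-1/2}\lesssim T^{1/2}N_1^{1/3}/S$. For fixed $C_2$, the $C_1$-sum in $\tilde S$ is a Kloosterman sum modulo $D$. We apply the last bound of Lemma \ref{vor} to the $n$-sum and estimate everything else trivially. The contribution is
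\[
\lesssim\frac{\mathcal D}{\sqrt{N_2}}\,\frac{S}{|y|^{1/2}}\Big(1+\frac S{\sqrt{N_1}}\Big)\lesssim\Big(\frac TS\Big)^{3/2}+\Big(\frac TS\Big)^{1/2}\ll\Delta^{-1/4}.
\]
In $\Sigma_5$ we have $m_1/D=n_2/E$, so the $C_2$-sum is $D\,S(m_2,n_2\bar C_1;E)$. The same argument applies after exchanging $\mathcal P_1$ with $\mathcal P_2$ and $D$ with $E$.

\subsubsection{\bf Contribution of $\Sigma_6$: the arithmetic part}
Restrict to dyadic ranges $D_i\asymp\mathcal D_i$, and put $r_1=a_1c_2$, $r_2=a_2c_1$. Then $|y_i|\asymp Y_i$, where
\[
Y_1=r_1N_1\mathcal D_2/\mathcal D_1^2,\qquad Y_2=r_2N_2\mathcal D_1/\mathcal D_2^2 .
\]
Keep only the pieces allowed by Lemma \ref{L6}, with $Y_i$ in place of $|y_i|$, and treat (I) and (II) separately. This inserts in \eqref{K6} an entire weight $\mathfrak w(t,\tau)$. It is the convolution of a Gaussian with the indicator of a semialgebraic set of bounded complexity, so it has variation $O(1)$ on every line. It is negligible unless (I), respectively (II), holds at $(t,\tau)$ itself, with adjusted constants.

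Insert \eqref{avg}, and apply Lemma \ref{vor} to $n$ and $n'$ for $1+|t_i|\asymp S_i$. We write $d_i,Z_i,z_i,\mathfrak c_i$ for the resulting quantities. By \eqref{BB*}, with $f=(D_1,D_2)$, we have $d_i\mid a_if$ and
\[
\mathfrak c_1(z)\le(\pm r_1D_2-zd_1^2,D_1),\qquad \mathfrak c_2(z)\le(\pm r_2D_1-zd_2^2,D_2).
\]

The term $z_1=z_2=0$ occurs only in the divisor case, and we treat it before subdividing the $t_i$. The expression \eqref{polar} is entire in $t$ and negligible for $|t|>T^\ve$. Shifting both $s_i$ by $-B$ gains $(Y_1Y_2T^{\ve-6})^B$. Since $Y_1Y_2\ll r_1r_2N_1N_2\le T^{6-2\eta}$, this term is negligible.

For the other terms we claim that
\begin{equation}\label{count}
\sum_{D_1,D_2}f\sum_{d\mid a_1f}d\sum_{0<|z|\le Z_1/d^2}(r_1D_2-zd^2,D_1)\lesssim\mathcal D_1(\mathcal D_1+\mathcal D_2)Z_1 .
\end{equation}
Write $D_i=fk_i$ and drop the coprimality condition. For $q\mid D_1$, the congruence $r_1fk_2\equiv zd^2\pmod q$ is soluble only if $(r_1f,q)\mid zd^2$. It then fixes $k_2$ modulo $q/(r_1f,q)$, which is at most $k_1$. So the sum of the greatest common divisor over $k_2$ is
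\[
\lesssim f^{-1}(\mathcal D_1+\mathcal D_2)(r_1f,z)(r_1f,d^2).
\]
Summing over $z$ and $k_1$ gives the right side of \eqref{count} times $\sum_{f,d}(r_1f,d^2)/(fd)$. On writing $a_1f=dd'$, this last sum is at most $a_1\sum_{d,d'}(c_2d',d)/(dd')\lesssim1$. This proves \eqref{count}.

Let $\mathcal C$ be the sum over $D_1,D_2$ of the largest value, among the terms of \eqref{avg}, of $d_1d_2\sum_{(z_1,z_2)\ne(0,0)}\mathfrak c_1(z_1)\mathfrak c_2(z_2)$. When $z_1z_2\neq0$, use \eqref{count} for the index with the smaller $\mathcal D_i$ and \eqref{cz} for the other. When $z_i=0$, use $d_i\mathfrak c_i(0)\lesssim f\mathcal D_i$, and \eqref{count} for the other index. This gives
\[
\mathcal C\lesssim\mathcal D_1\mathcal D_2\big(Z_1Z_2+(Z_1+Z_2)(\mathcal D_1+\mathcal D_2)\big).
\]

Fix $\tau$, and restrict $1+|t_1+t_2|$ and $V=1+\min_j|t_1-\tau_j|$ to dyadic ranges as well. The remaining integrals have the form
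\[
\iint\frac{\mathfrak w(t,\tau)\,\mathfrak a(t)\,e^{i\Xi(t)}}{(1+|t_1+t_2|)^{1/2}}\,dt_1dt_2 .
\]
Here $\mathfrak a$ is a product of tame functions of $t_1$, $t_2$ and $t_1+t_2$, and
\[
\Xi=\sum_j\big(\vartheta(t_1-\tau_j)+\vartheta(t_2+\tau_j)\big)-\vartheta(t_1+t_2)-2\vartheta(t_1)-2\vartheta(t_2)+\text{linear terms}.
\]
If $I$ bounds these integrals, the contribution to $\E[\mathcal P_1\ovl{\mathcal P_2}]$ is
\[
\lesssim\frac{I\,\mathcal C\sqrt{N_1N_2}}{\sqrt{Y_1Y_2}\,\mathcal D_1^2\mathcal D_2^2S_1S_2}.
\]
We have $Z_1\approx r_1\mathcal D_2S_1^2/Y_1$, $Z_2\approx r_2\mathcal D_1S_2^2/Y_2$ and $(\mathcal D_2/\mathcal D_1)^3=Y_1r_2N_2/(Y_2r_1N_1)$. Also $r_2^2N_1,\,r_1^2N_2\lesssim T^3$. So the contribution is
\begin{equation}\label{star}
\lesssim\frac{T^3I}{\sqrt{Y_1Y_2}\,S_1S_2}\Big(\frac{S_1^2S_2^2}{Y_1Y_2}+\frac{S_1^2}{Y_1}+\frac{S_2^2}{Y_2}+\frac{S_1^2}{(Y_1^2Y_2)^{1/3}}+\frac{S_2^2}{(Y_1Y_2^2)^{1/3}}\Big).
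\end{equation}

\subsubsection{\bf Contribution of $\Sigma_6$: the analytic part}
The bound \eqref{star} decreases in $Y_1$ and $Y_2$. In case (II) we have $S_i\asymp T$ and $I\lesssim\Delta^4$, so it is $\lesssim\Delta^{10}/T$.

In case (I) we may assume that $S_1\ge S_2$. We use van der Corput's second derivative test along lines. Each region below meets a line in $O(1)$ intervals. Let $c$ be a small constant.

\smallskip
\emph{Case 1: $S_2\ge cS_1$.} Then $T_1\asymp T_2$, $P_1\asymp P_2\asymp VT_1^2$ and $U\ll V$. Hence $Y_i\gtrsim Y:=VT_1^2/U\gg S_i^2$. We have $\partial_1\partial_2\Xi=-1/(t_1+t_2)$. So at each point the second derivative of $\Xi$ in one of the directions $(1,0)$, $(0,1)$, $(1,1)$ has modulus $\gg1/|t_1+t_2|$. Split the region into three parts accordingly. Every line integral is then $\lesssim1$. The region lies in $O(1)$ squares of side $V$, so $I\lesssim V$. Thus \eqref{star} is
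\[
\lesssim T^3V/Y^2\ll T^3U/T_1^4\ll\Delta^{-1/2}.
\]

If $S_2<cS_1$, then $S_1\asymp|t_1+t_2|\ll T_1T_2/(T\Delta^{1/2})$. This leaves two possibilities.

\smallskip
\emph{Case 2: $S_2<cS_1$ and $S_1\ll T\Delta^{-1/2}$.} Here $\partial_1^2\Xi=-2/t_1-1/(t_1+t_2)+O(1/T)$ has size $1/S_1$, so $I\lesssim S_2$. Also $Y_i\gtrsim T^3/U\gg S_1^2$. Thus \eqref{star} is $\lesssim S_1U^2/T^3\ll\Delta^{-3/2}$.

\smallskip
\emph{Case 3: $T\Delta^{1/2}\ll S_2<cS_1$.} Here $\partial_2^2\Xi=(1+o(1))/t_2-1/(t_1+t_2)$ has size $1/S_2$, so $I\lesssim(S_1S_2)^{1/2}$. Also $Y_1\gtrsim S_1^2$ and $Y_2\gtrsim S_2^3/S_1$. The bracket in \eqref{star} is $\lesssim S_1/S_2$, and \eqref{star} is $\lesssim(T/S_2)^3\ll\Delta^{-3/2}$.

\smallskip
This proves Proposition \ref{P2}. \qed

\subsection{The mollified moments}
Assume for now that $\theta\le\hf$. Fix $\delta>0$ small in terms of $\theta$, and let $0<\eta<\delta/10$. Implied constants may depend on $\delta$, but on $\eta$ only where indicated. For a Dirichlet series $\mathcal L(s)=\sum b(n)n^{-s}$ put
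\[
\mathcal L[f]=\sum_n\frac{b(n)}{\sqrt n}f\Big(\frac{\log n}{\log T}\Big).
\]
Fix a smooth $\psi\ge0$ supported in $[-1,1]$ and equal to $1$ on $[-\hf,\hf]$, and let $\psi_\alpha(x)=\psi(x/\alpha)$. Define two mollifiers and an amplifier by
\[
M_1=L_1^{-1}[\psi_\eta],\quad M_2=L_2^{-1}[\psi_\delta],\quad M_3=\mathcal G[\psi_{\delta/4}],\qquad\mathcal G(s)=\prod_{p>T^\eta}\Big(1+\frac{A(1,p)}{2p^{s}}\Big).
\]
Fix also a smooth $\phi$ with $\phi(x)+\phi(-x)=1$ and $\phi(x)=0$ for $x\ge1$. Put
\[
f_1(x)=\phi\Big(\frac{x-3/2}\eta\Big),\qquad f_2(x)=\phi\Big(\frac{x-3}\delta\Big),\qquad f_0(x)=f_1(x+5\eta).
\]

\begin{lemma}\label{moll}
For $T$ large in terms of $\eta$ we have
\begin{enumerate}
\item[(a)] $|\E[L_1(\hf)L_2(\hf)M_1M_2\ovl{M_3}]|\gg\eta^{-1/2}$;
\item[(b)] $\|L_2[f_2]M_2\|_2\ll1$ and $\|L_1[f_0]M_1\|_4+\|M_3\|_8\ll_\eta1$;
\item[(c)] $\|L_1[f_1-f_0]M_1M_3\|_2\ll\eta^{-1/8}\log(1/\eta)$.
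\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Reduction to $\E_0$.} We first show that each average equals the corresponding $\E_0$ average up to $o(1)$. For (a) this is \eqref{tw}, with $\mathcal A$ replacing $L(\hf)$. For (c) and for $M_3$ it is \eqref{orth}.

A dyadic partition writes $L_2[f_2]$ as a combination of basic sums of size $\ll T^{3+\delta}$, with coefficients of total mass $\lesssim1$. Next, $A(1,l_1)A(1,l_2)=\sum_{c\mid(l_1,l_2)}A(c,l_1l_2/c^2)$. Partition $l_1,l_2$ dyadically, insert a redundant weight in $l_1l_2$, and apply Mellin inversion to the weights in $l_1$ and $l_2$. This writes $L_1[f_0]^2$ in the same way, with sums in the divisor case of size $\ll T^{3-8\eta}$.

Now use
\[
A(1,p)A(c,an)=A(c,apn)+A(cp,an/p)+A(c/p,an),
\]
its analogue for $A(p,1)$, and $\lambda(pn)=\lambda(p)\lambda(n)-\lambda(n/p)$. Terms with non-integral arguments are omitted. These show that $A(1,p)$ or $A(p,1)$ times a basic sum is a combination of at most four basic sums with bounded coefficients. In them $a$ grows by a factor at most $p$, and the size by a factor at most $p^2$. So Proposition \ref{P2}, with $\Lambda=T^{O(\delta)}$, applies to $L_2[f_2]M_2$ and to $(L_1[f_0]M_1)^2$. The total error is $T^{O(\delta)}\Delta^{-1/5}=o(1)$.

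\smallskip
\emph{Proof of (a).} Multiply out $\mathcal AM_1M_2=\sum_N\mathcal Q(N)N^{-1/2}$, where $N$ is the product of the three summation variables. For unitary Satake parameters $\mathcal Q(N)\ll N^\ve$, and $\mathcal Q(N)$ is homogeneous of degree $v_p(N)$ in $U_p$.

Let $n$ occur in $M_3$. Thus $n\le T^{\delta/4}$ is squarefree and has no prime factor up to $T^\eta$. Invariance under the centre of $SU(3)$ shows that $\E_0[\mathcal Q(N)\ovl{A(1,n)}]=0$ unless $N=nr^3$. The terms with $r>T^{\eta/10}$ contribute $o(1)$ in total. For $r\le T^{\eta/10}$, the cutoffs in $\mathcal A$ and $M_2$ may be replaced by $1$, and the cutoff in $M_1$ selects exactly the divisors of $r^3$. Then $\mathcal Q(nr^3)$ equals $A(1,n)$ if $r=1$, and $0$ otherwise. So the average in (a) is
\[
\sum_{p\mid n\Rightarrow p>T^\eta}\frac{\mu^2(n)}{n\,2^{\#\{p\mid n\}}}\,\psi_{\delta/4}\Big(\frac{\log n}{\log T}\Big)+o(1).
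\]
By Markov's inequality applied to $\log n$, the terms $n\le T^{\delta/8}$ carry at least half of $\prod_{T^\eta<p\le T^{\delta/16}}(1+\frac1{2p})$. This product is $\gg\eta^{-1/2}$.

\smallskip
\emph{Proof of (b).} We represent the cutoffs by Fourier integrals, as in \cite[Appendix D]{GT}. After altering $f$ on the negative axis, write $f(x)=\int\hat f(\xi)e^{-(1+i\xi)x}d\xi$ with $\hat f$ rapidly decreasing. Then
\[
\mathcal L[f]=\int\hat f(\xi)\,\mathcal L(\hf+z_\xi)\,d\xi,\qquad z_\xi=\frac{1+i\xi}{\log T},
\]
where Euler products may be restricted to $p\le T^4$.

Let $\mathcal E_1,\mathcal E_2$ be products of boundedly many such values of $L_i^{\pm1}$ and $\mathcal G$. Let $b_i(p)A(1,p)p^{-1/2}$ be the linear term at $p$ in $\mathcal E_i$. Homogeneous terms of degree one or two have mean zero, so
\begin{equation}\label{euler}
\E_0[\mathcal E_1\ovl{\mathcal E_2}]=\prod_p\Big(1+\frac{b_1(p)\ovl{b_2(p)}}p+O(p^{-3/2})\Big)\ll\exp\Re\sum_p\frac{b_1(p)\ovl{b_2(p)}}p .
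\end{equation}
Mertens' estimates give $\sum_p|p^{-z_\xi}-p^{-z_{\xi'}}|^2/p\ll\log(2+|\xi|+|\xi'|)$. Hence every fixed even moment of $L_i(\hf+z_\xi)/L_i(\hf+z_{\xi'})$ is $\ll(2+|\xi|+|\xi'|)^{O(1)}$. Those of $\mathcal G(\hf+z_\xi)$ are $O_\eta(1)$. Minkowski's inequality gives (b).

\smallskip
\emph{Proof of (c).} Write $M_1=\int\hat\psi(\xi')L_1^{-1}(\hf+z_{\xi'}/\eta)\,d\xi'$, and let $\xi''$ be the variable for $M_3$. Apply Minkowski's inequality in $\xi'$ and $\xi''$ only. Expand the square of $L_1[f_1-f_0]$, with variables $\xi_1,\xi_2$. The transform of $f_1-f_0$ is $\ll\eta(1+\eta|\xi|)^{-B}$, and in \eqref{euler} we have
\[
b_i(p)=p^{-z_{\xi_i}}-p^{-z_{\xi'}/\eta}+\hf\,p^{-z_{\xi''}}\mathbf 1_{p>T^\eta}.
\]
Let $\mathcal Y=2+\eta|\xi_1|+\eta|\xi_2|+|\xi'|+|\xi''|$. The primes $p\le T^\eta$ contribute $O(\log\mathcal Y)$ to the sum in \eqref{euler}. For $p>T^\eta$, the terms involving $z_{\xi'}/\eta$ contribute $O(1)$. For the other terms we use
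\[
\Re\sum_{T^\eta<p\le T^4}p^{-1-(2+i\xi)/\log T}\le\log\frac1{\eta(1+|\xi|)}+O\big(\log(2+\eta|\xi|)\big).
\]
For $|\xi|\le\log T$ this follows from $\zeta(1+z)\ll1/|z|$ and Mertens' estimates. For larger $\xi$ it is trivial. So \eqref{euler} is
\[
\ll\frac{\mathcal Y^{O(1)}\,\eta^{-9/4}}{(1+|\xi_1-\xi_2|)(1+|\xi_1|)^{1/2}(1+|\xi_2|)^{1/2}} .
\]
Integration over $\xi_1,\xi_2$ gives $\ll\eta^{-1/4}\log^2(1/\eta)\,(2+|\xi'|+|\xi''|)^{O(1)}$, and (c) follows.
\end{proof}

\subsection{A positive harmonic proportion}
Put $\Omega_i(u)=-\int f_i'(x)T^{ux}dx$, and let $q_1=T^3$, $q_2=T^6$. Then $\Omega_i(0)=1$ and $\Omega_i(-u)q_i^u=\Omega_i(u)$. Let $\Gamma_i(u)$ be the product of gamma factors in \eqref{FE} at $s=\hf+u$. In the bulk, up to a negligible error,
\[
L_i(\hf)=L_i[f_i]+\ovl{\int_{(2)}L_i(\hf+u)\Gamma_i(u)\Omega_i(-u)\frac{du}{2\pi iu}} .
\]
In the integral we may cut off the Dirichlet series smoothly at $q_i^{1/2}T^{2\delta}$, move to $\Re u=1/\log T$, and truncate at $|u|\le T^\ve$. There $\Gamma_i(u)=\Gamma_i(0)q_i^u(1+O(T^{-1/3}))$, by \eqref{stir} and our normalisation of $T$. Also $|\Gamma_i(0)|=1$. Therefore
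\[
|L_i(\hf)|\le2|L_i[f_i]|+\mathcal R_i ,
\]
where, up to a negligible error, $\mathcal R_i$ is $O(T^{-1/4})$ times an average over $u$ of the modulus of the truncated series. Proposition \ref{P2} and \eqref{orth} show that $\|\mathcal R_2M_2\|_2$ and $\|\mathcal R_1M_1M_3\|_2$ are $\ll T^{-1/4+O(\delta)}$.

Let $\mathcal S$ be the part of the spectrum in the bulk on which $L_1(\hf)L_2(\hf)\ne0$. Split $f_1=f_0+(f_1-f_0)$. Lemma \ref{moll} and H\"older's inequality give
\begin{align*}
\eta^{-1/2}&\ll\|\mathbf 1_{\mathcal S}L_1(\hf)M_1M_3\|_2\\
&\ll\PP(\mathcal S)^{1/8}\,\|L_1[f_0]M_1\|_4\,\|M_3\|_8+\eta^{-1/8}\log(1/\eta)+o(1).
\end{align*}
Fix $\eta$ so small that the second term can be absorbed on the left. Then $\PP(\mathcal S)\gg1$. By \eqref{PE}, the cusp forms in $\mathcal S$ have measure at least some constant $c_0>0$.

\subsection{Removing the weights}
We have $\mathcal N_F\asymp\rho_F:=\operatorname{Res}_{s=1}L(s,F\times\tilde F)$ by \cite[\S3.1]{BB}. We show that $\rho_F\gg1$ outside a set of measure $c_0/2$.

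Put $y=T^{1/100}$ and $u_p=|A(1,p)|^2/p$. For $\E_0$, the variable $|A(1,p)|^2$ has mean and variance $1$. Let $J$ be a large constant. By \eqref{orth} and the inequalities of Chebyshev and Markov, outside a set of measure $O(1/J)$ we have
\[
\sum_{p\le y}u_p\ge\log\log y-J,\quad\sum_{p\le y}u_p^2\le J,\quad\sum_{p\le y}u_p\log p\le J\log y,\quad\sum_{y<p\le y^2}u_p\ge\hf .
\]
Choose $J$ so that the exceptional measure is below $c_0/2$, and let $F$ be a cusp form in the bulk satisfying these inequalities.

The coefficients $c_F(n)$ of $L(s,F\times\tilde F)$ are non-negative, and $c_F(n)/n=\prod_{p\mid n}u_p$ for squarefree $n$. The first two inequalities give $\prod_{p\le y}(1+u_p)\ge e^{-2J}\log y$. By the third, at least half of this product comes from $n\le y^{2J}$. Since $u_p\ll p^{-2/7}$ by \cite{KS}, the fourth shows that the products of $j$ distinct primes in $(y,y^2]$ have total weight $\gg_j1$. Hence
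\[
\sum_{y^j<n\le y^{2J+2j}}\frac{c_F(n)}n\gg_{j,J}\log T .
\]
On the other hand, take $j$ to be a large absolute constant. The convexity bound and a smooth majorant give $\sum_{Y<n\le2Y}c_F(n)/n\ll\rho_F+T^{-1}$ for all $Y\ge y^j$. Comparing the two estimates, we get $\rho_F\gg1$.

It follows that
\[
\sum_{F\in\mathcal S\text{ cuspidal}}h(\mu_F)\gg T^3R^2 ,
\]
uniformly in generic $\mu_0$. Finally let $\theta$ and $R$ be as in Theorem \ref{T2}. Apply this bound with radius $R'=T^{\theta/2}$ and with centres on a grid of mesh $R'$ in the ball of radius $cR$ about $\mu_0$, where $c$ is small. There are $\gg(R/R')^2$ centres. All the forms counted lie within $R$ of the Weyl orbit of $\mu_0$, and the test functions sum to $O(1)$ at each of them. So their number is $\gg T^3R^2$. This proves Theorem \ref{T2}. \qed

\end{document}
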